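\documentclass[showpacs]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{{\cal R}}
\newcommand{\cB}{{\cal B}}

\begin{document}
\title{Limit of the two-photon nonlinearity in multimode cavity QED systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine, up to a logarithmic factor in the exponent, how closely one atom
in a static cavity with $N$ modes can approach the ideal two-photon
nonlinearity. The measure is the overlap $\beta$ of the actual and the linear
two-photon outputs, and $\beta=-1$ describes a perfect nonlinear sign gate.
For all mode frequencies, couplings, ports and pulse shapes we prove
$2-|\beta-1|\ge\exp(-C\sqrt N\ln N)$, where $N\ge2$ and $C$ is an absolute
constant. The error therefore cannot decrease exponentially with $N$.
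An explicit cavity shows that the power $\sqrt N$ is correct.
We also prove that a small error requires nearly complete storage of the pulse,
and that the product of $N$ and the ratio of the extreme linewidths must grow
as a power of the inverse error.
\end{abstract}
\maketitle

\section{Introduction}

An atom holds only one excitation, and it therefore scatters a photon pair
differently from two separate photons. A cavity makes this difference
observable with very weak light \cite{Turchette}. The ideal outcome is a sign
change of the two-photon wavefunction with no other modification, because two
such elements and two beam splitters form a controlled-phase gate \cite{KLM}.
Koshino and Ishihara \cite{KI} quantified the effect by the overlap $\beta$
between the two-photon output and that of the corresponding linear system.
The ideal element has $|\beta-1|=2$. For a single-mode cavity and Gaussian
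pulses they found numerically a maximum of about 1.5, for weak and strong
coupling alike, and concluded that the pulse shape matters more than the
Q-value.

Later work identified distortion of the wavepacket as the general obstacle to
such operations \cite{Shapiro,Gea,Rosenblum}. A localized scatterer always
mixes the photon frequencies \cite{Xu}, although this fact does not say how
small the error can be for a well-chosen pulse. Studies of particular pulse
families give gate fidelities well below unity for a bare emitter
\cite{Nysteen} and for emitter-cavity systems \cite{Duda}. The distortion can
be suppressed with many emitters \cite{Brod,Schrinski,Levy} or with
time-dependent elements \cite{Heuck,Pettersson}. The work closest to ours is
that of Tian and Chen \cite{Tian}, who kept one atom and a static Hamiltonian
but used a chain of $N$ cavities. By numerical optimization for $N\le4$ they
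reached a fidelity above 99\%. To our knowledge, no bound has been published
on how fast the error can decrease with $N$ when the cavity and the pulse are
both free.

Here we prove such a bound. For every static arrangement of one atom and $N$
linear modes, and every pulse, the error is at least $\exp(-C\sqrt N\ln N)$.
An example with error $O(e^{-c\sqrt N})$ shows that only the logarithm could be
removed. The reason for the bound is the following. An undistorted nonlinear
phase forces the pulse to be stored in the cavity, so that its spectrum is
close to a rational function of degree $2N+2$. It also forces the spectrum of
the total two-photon energy to end abruptly. A rational function of low degree
cannot produce such an edge. This last principle is due to Newman
\cite{Newman} and Gonchar \cite{Gonchar} in approximation theory.

Sections \ref{sec:2} and \ref{sec:3} describe the model and its scattering
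states. Section \ref{sec:4} defines the measure of nonlinearity and states the
results. In Sec.~\ref{sec:5} the input pulse is reduced to a normal form, and
in Sec.~\ref{sec:6} the bounds are proved. Section \ref{sec:7} gives the
example, and Sec.~\ref{sec:8} treats loss. The two-photon propagator and two
auxiliary calculations are placed in the Appendices.

\section{System}\label{sec:2}

We consider an atom, $N\ge1$ cavity modes and any finite number of
one-dimensional ports, and write $n=N+1$. With $\hbar=1$ and unit light
velocity,
\beq
{\cal H}=\sum_{i,j=0}^{N}\Omega_{ij}c_i^\dagger c_j
+\frac{\chi}{2}c_0^\dagger c_0^\dagger c_0c_0
+\int dk\,k\,b_k^\dagger b_k
+\frac{1}{\sqrt{2\pi}}\int dk\,(c^\dagger Vb_k+{\rm h.c.}).
\label{eq:H}
\eeq
Here $c=(c_0,\dots,c_N)^T$, the column $b_k$ collects the port operators,
$\Omega$ is any Hermitian matrix, and $V$ is any constant matrix. The mode
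$c_0$ is the atom, and $u=(1,0,\dots,0)^T$ is the corresponding unit vector.
A two-level atom is the case $\chi=\infty$, in which double occupation of $c_0$
is forbidden. The bounds also hold for a Kerr oscillator with any real
$\chi\ne0$. The model of Ref.~\cite{KI} has $N=1$, $\Omega_{01}=g$ and
$V={\rm diag}(\sqrt\gamma,\sqrt\kappa)$.

The complex eigenfrequencies $z_j=x_j-iy_j$ $(j=1,\dots,n)$ are the eigenvalues
of $K=\Omega-\frac i2VV^\dagger$. We assume that every eigenmode decays,
$y_j>0$, and denote the ratio of the extreme linewidths by
$\cR=\max_jy_j/\min_jy_j$. The linear response is
$G(k)=(2\pi)^{-1/2}(k-K)^{-1}V$. Since $VV^\dagger=i(K-K^\dagger)$, we have
$GG^\dagger=\frac{i}{2\pi}[(k-K)^{-1}-(k-K^\dagger)^{-1}]$, and hence
\beq
\int dk\,GG^\dagger=1,\qquad
{\rm Tr}\,GG^\dagger=\sum_{j=1}^n\ell_j(k),\qquad
\ell_j(k)=\frac{y_j/\pi}{(k-x_j)^2+y_j^2}.
\label{eq:GG}
\eeq
The atom is excited with amplitude $a(k)=u^\dagger G(k)$, a row vector over the
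ports. We define
\beq
A(k)=|a(k)|^2,\qquad \rho(E)=\int dk\,A(k)A(E-k),\qquad
W(z)=\frac1\chi+\int dE\,\frac{\rho(E)}{E-z}.
\label{eq:W}
\eeq
Both $A$ and $\rho$ are probability densities. The function $W$ is bounded and
analytic for ${\rm Im}\,z>0$, and its boundary values satisfy
${\rm Im}\,W(E)=\pi\rho(E)>0$.

\section{Input and output states}\label{sec:3}

A one-photon input is a normalized spectral amplitude $\psi(k)$, with one
component for each port. It produces the intracavity amplitude
\beq
x(t)=\int dk\,e^{-ikt}G(k)\psi(k),
\label{eq:x}
\eeq
which depends only on the part of the pulse that has arrived before $t$.
As in Ref.~\cite{KI}, the two input photons share one wavefunction,
$\Psi(k,k')=\psi(k)\otimes\psi(k')$. We place no restriction on $\psi$.

Let $S$ be the two-photon scattering operator, and let $S_{\rm L}$ be the same
operator for $\chi=0$. The nonlinear effect is contained in
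$U=S_{\rm L}^{-1}S$, which conserves $E=k+k'$. Put
$\alpha(k,k')=a(k)^\dagger\otimes a(k')^\dagger$. Every two-photon state has the
orthogonal decomposition $\Psi=\Psi^\parallel+\Psi^\perp$, where
\beq
\Psi^\parallel(k,k')=\alpha(k,k')J(k+k'),\qquad
J(E)=\frac{1}{\rho(E)}\int dq\,\alpha(q,E-q)^\dagger\Psi(q,E-q).
\label{eq:J}
\eeq
As recalled in Appendix \ref{app:S},
\beq
U\Psi=\Psi^\perp+\frac{W(E)^*}{W(E)}\Psi^\parallel .
\label{eq:U}
\eeq
Thus only one state is affected at each total energy.

\section{Measure of nonlinearity}\label{sec:4}

We use $\beta=\langle S_{\rm L}\Psi|S\Psi\rangle=\langle\Psi|U\Psi\rangle$,
where the outputs in all ports are retained. For a lossless one-sided cavity
this is the quantity of Ref.~\cite{KI}. The number $s=|\beta-1|$ measures the
size of the nonlinear effect, and $1-|\beta|^2$ is the probability that the
pair leaves the linear output mode. Lossless linear optics after the system
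does not change $\beta$, and linear optics before it only changes $\psi$.
Such elements need not be counted in $N$.

Throughout, $C$ and $c$ are positive absolute constants whose values may change
from line to line. We prove three statements.

(i) {\it Number of modes.} For every system (\ref{eq:H}) and every pulse with
$s>0$,
\beq
1-|\beta|^2\ \ge\ s^2\exp\Big[-C\Big(\sqrt n\ln n+\frac1s\ln\frac{4n}{s}\Big)\Big].
\label{eq:main}
\eeq
In particular, $1-|\beta|\ge\exp(-C\sqrt n\ln n)$ whenever $s\ge n^{-1/2}$.
This covers every fixed nonzero nonlinear phase.

(ii) {\it Q-values.} For every system and every pulse with $s\ge1$,
\beq
1-|\beta|\ \ge\ (n\cR)^{-C}.
\label{eq:Q}
\eeq

(iii) {\it Attainability.} For every sufficiently large integer $m$ there are a
two-level atom in a lossless one-sided cavity with $N=4m^2+1$ and
$\cR\le C4^m$, and a pulse, such that $1+{\rm Re}\,\beta\le C2^{-m/24}$.

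Since $1-{\rm Re}\,\beta\le|\beta-1|\le1+|\beta|$, the supremum over all pulses
and all systems with at most $N\ge2$ modes obeys
\beq
\exp(-C\sqrt N\ln N)\ \le\ 2-\sup|\beta-1|\ \le\ C\exp(-c\sqrt N).
\label{eq:two}
\eeq
Also $1-|\beta|\le|1+\beta|\le(2+2\,{\rm Re}\,\beta)^{1/2}$. For small
$\Delta$, the least number of modes that allows $|1+\beta|\le\Delta$ therefore
lies between $c[\ln(1/\Delta)/\ln\ln(1/\Delta)]^2$ and $C\ln^2(1/\Delta)$.

To prove (i) and (ii), put $\eps=(1-|\beta|^2)/s^2$. We may assume
$\eps\le1/4$. Equation (\ref{eq:U}) and $\|(U-\beta)\Psi\|^2=1-|\beta|^2$ give
\beq
\eps=\|\Psi^\perp\|^2+\frac1{s^2}\int dE\,
\Big|\frac{W^*}{W}-\beta\Big|^2\rho\,|J|^2 .
\eeq
Let $\cB$ be the set of energies with $\rho(E)<s|W(E)|/4\pi$. On $\cB$ we have
$|1-W^*/W|=2\pi\rho/|W|<s/2$, and so $|W^*/W-\beta|>s/2$. It follows that
\beq
\|\Psi^\perp\|^2\le\eps,\qquad
\iint_{k+k'\in\cB}dk\,dk'\,|\Psi|^2\le4\eps .
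\label{eq:cond}
\eeq

\section{Input wavefunctions and scaling law}\label{sec:5}

\subsection{Storage of the pulse}

Complete absorption was used as a design principle in Ref.~\cite{Tian}. We first
show that it is necessary, by a quantitative form of the time-ordering
objection of Refs.~\cite{Shapiro,Gea,Rosenblum}.

Fix a time $t$. By Eq.~(\ref{eq:GG}), the map
$\xi\mapsto e^{ikt}G(k)^\dagger\xi$ is an isometry. It is the adjoint of
$\psi\mapsto x(t)$, so its range consists of pulses that arrive before $t$.
We thus have an orthogonal decomposition $\psi=\psi_-+\psi_0+\psi_+$ with the
following parts. The part $\psi_+$ arrives after $t$. The stored part is
$\psi_0=e^{ikt}G^\dagger x(t)$. The part $\psi_-$ arrives before $t$ and leaves
the system empty at $t$.

The atomic amplitude driven by $\psi_+$ vanishes before $t$, and that driven by
$\psi_-$ vanishes after $t$. Their product is zero at all times, so the
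convolution of $a\psi_+$ and $a\psi_-$ is zero. The state
$\Phi=\psi_+\otimes\psi_-+\psi_-\otimes\psi_+$ therefore has $J=0$. Since
$\langle\Phi|\Psi\rangle=\|\Phi\|^2$, we obtain
\beq
2\|\psi_+\|^2\|\psi_-\|^2=\|\Phi\|^2\le\|\Psi^\perp\|^2\le\eps .
\eeq
As $t$ increases, $\|\psi_+\|$ passes continuously from 1 to 0 and $\|\psi_-\|$
from 0 to 1. At a time when they are equal, the stored probability satisfies
\beq
|x(t)|^2=\|\psi_0\|^2\ge1-\sqrt{2\eps}.
\label{eq:store}
\eeq

We now replace $\psi$ by $\psi_0/\|\psi_0\|$, keeping the number $s$ and the set
$\cB$ fixed. The squared norm of the change in $\Psi$ is
$2(1-\|\psi_0\|^2)\le2\sqrt{2\eps}$. Both quantities in Eq.~(\ref{eq:cond}) are
squared norms of orthogonal projections of $\Psi$. After the replacement they
are at most $8\eps+4\sqrt{2\eps}\le\eps_1$, where $\eps_1=10\sqrt\eps$.

For the new pulse, let $P=|\psi|^2$, let $p=P*P$ be the density of the total
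energy, and put $h=|J|$ and $f=\sqrt{P/A}$. We shall use only the following
facts.

(a) The densities $A$ and $P$ are polynomials of degree at most $2n-2$ divided
by $\prod_j|k-z_j|^2$, and $P\le\sum_j\ell_j$. Indeed, both have the form
$\xi^\dagger GG^\dagger\xi$ with $|\xi|=1$.

(b) We have $p\ge h^2\rho$, $\int dE\,(p-h^2\rho)\le\eps_1$ and
$\int_\cB dE\,p\le\eps_1$. The first integral equals $\|\Psi^\perp\|^2$.

(c) The inequality $|\Psi-\alpha J|\ge\big||\Psi|-|\alpha|h\big|$ gives
\beq
\iint dk\,dk'\,P(k)P(k')\Big[1-\frac{h(k+k')}{f(k)f(k')}\Big]^2\le\eps_1 .
\label{eq:c}
\eeq

By (a), each set $\{P\ge\tau\}$ with $\tau>0$ consists of at most $n$ closed
intervals, possibly single points.

\subsection{Choice of the frequency scale}

Facts (a)--(c) and the form of Eq.~(\ref{eq:W}) are preserved by shifts,
dilations and reflections of the frequency axis, with a corresponding change of
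the real constant $1/\chi$. We use this freedom to fix a reference interval.

Since $\min(P,\ell_j)\ge P\ell_j/\sum_i\ell_i$, some $j$ has
$\int dk\,\min(P,\ell_j)\ge1/n$. Take for the moment $x_j=0$ and $y_j=1$. The
region $|k|>2n$ contributes at most $1/(\pi n)$ to this integral. The part of
$|k|\le2n$ where $P<1/(16n^2)$ contributes at most $1/(4n)$. As
$\ell_j\le1/\pi$, the set $\{P\ge1/(16n^2)\}$ has length at least $1/n$, and it
contains an interval of length $1/n^2$. The rational function $A/P$ is constant
or has fewer than $4n$ critical points. It is therefore monotonic on a
subinterval of length $1/(4n^3)$.

We map this subinterval onto $[-1,1]$, with a reflection if necessary. In the
new units,
\beq
P\ge\frac1M\ \hbox{ and $f$ is nonincreasing on }[-1,1],\qquad
M=128n^5,\qquad \min_jy_j\ge\frac1\cR .
\label{eq:ref}
\eeq

\section{Limit of the nonlinearity}\label{sec:6}

Let $C_0$ be a sufficiently large absolute constant, and take
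\beq
L\ge\frac{C_0}{s}\ln\frac{4n}{s},\qquad \tau_1=e^{-4L},\qquad 0<\tau_2\le\tau_1 .
\label{eq:L}
\eeq
In particular $e^L\ge10^5M^2/s$. We say that $P$ {\it decays gradually} if there
are lengths $\delta$ and $w$, with $1/\delta$ an integer,
$e^{-L}\le\delta\le1/4$ and $0<w\le\delta/(20n^2)$, that have the following
property. Whenever $k$ lies in a closed interval of length $w$ on which
$P\ge\tau_1$,
\beq
\big|\{x\in[k-2\delta,k]:\ P(x)<\tau_2\}\big|\le\delta/10 .
\label{eq:grad}
\eeq
For a set, $|\cdot|$ denotes its total length.

In Sec.~\ref{subsec:edge} we prove that gradual decay implies
\beq
\eps_1>\tau_2^2e^{-10L}.
\label{eq:prop}
\eeq
Statements (i) and (ii) then follow from two different ways of verifying
gradual decay.

\subsection{Necessity of an abrupt spectral edge}\label{subsec:edge}

Suppose that $P$ decays gradually and that $\eps_1\le\tau_2^2e^{-10L}$. We shall
follow the spectrum toward negative $E$ in steps of $\delta$, and find more than
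unit probability there. We need one property of $W$, derived in
Appendix \ref{app:W}: for $y>0$ and $0<t<1$,
\beq
\Big|\Big\{E\in[-y,y]:\ |W(E)|\le\frac{t}{2y}\int_{-y}^{y}dE'\rho(E')\Big\}\Big|
\le8ty .
\label{eq:weak}
\eeq

{\it Regular energies, pairs and frequencies.}
Put $\eta=e^{-3L}$, $\sigma=\tau_2e^{-2L}$ and $\vartheta=(1-\eta)/(1+\eta)$.
Call an energy $E$ regular if $E\notin\cB$ and $p(E)\le2h(E)^2\rho(E)$. By (b),
the irregular energies have probability at most $3\eps_1$ under $p$.

Call a pair $(k,k')$ regular if $k+k'$ is a regular energy, $f(k)$ and $f(k')$
are finite and positive, and
\beq
\Big|\frac{h(k+k')}{f(k)f(k')}-1\Big|\le\eta .
\eeq
By (c), the irregular pairs have probability at most
$3\eps_1+\eps_1/\eta^2\le2\eps_1/\eta^2$ under $P\otimes P$.

Call a frequency $k$ regular if the set of $k'$ for which $(k,k')$ is irregular
has probability at most $\sigma$ under $P$. By Markov's inequality, the
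irregular frequencies have probability at most
\beq
b=\frac{2\eps_1}{\eta^2\sigma}\le2\tau_2e^{-2L}.
\label{eq:b}
\eeq

The monotonicity in Eq.~(\ref{eq:ref}) extends approximately to all regular
frequencies:
\beq
f(k_1)\ge\vartheta f(k)\quad\hbox{if $k_1$ and $k$ are regular and }
0\le k-k_1\le1 .
\label{eq:mono}
\eeq
To see this, put $y=k-k_1$. The $q\in[-1,0]$ for which $(k,q)$ or $(k_1,q+y)$ is
irregular form a set of length at most $2\sigma M<1$. For any other
$q\in[-1,0]$,
\[
(1+\eta)f(k_1)f(q+y)\ge h(k+q)\ge(1-\eta)f(k)f(q).
\]
Since $f(q+y)\le f(q)$, Eq.~(\ref{eq:mono}) follows.

{\it Starting interval.}
On $[-1,1]$ we have $p\ge M^{-2}$, so the irregular energies there have length
at most $3\eps_1M^2\le0.1$. Let $h_0$ be a median of $h$ on $[-1,1]$ with respect
to length. The regular energies in $[-1,1]$ with $h\le h_0$ have length at least
0.9, and so do those with $h\ge h_0$. On the first set, $h_0^2\rho\ge p/2$. Hence
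\beq
\mu(y)\equiv h_0^2\int_{-y}^{y}dE\,\rho(E)\qquad\hbox{satisfies}\qquad
\mu(1)\ge\frac1{3M^2}.
\label{eq:mu}
\eeq
Divide $[-1,1]$ into intervals of length $\delta$. One of them, $I_0$, meets the
second set in a length of at least $0.45\,\delta$. Define
\beq
I_j=I_0-j\delta,\qquad
X_j=\{E\in I_j:\ E\hbox{ is regular and }h(E)\ge\vartheta^{2j}h_0\}.
\eeq
Put $D=e^L$. As long as $I_j\subset[-D,1]$, we have $j\le2e^{2L}$ and
$\vartheta^{2j}\ge1-4\eta j\ge1/2$.

{\it One step.}
We show that if $I_j\subset[-D,1]$ and $|X_j|\ge0.45\,\delta$, then
$|X_{j+1}|\ge0.8\,\delta$.

Call a component of $\{P\ge\tau_1\}$ wide if its length is at least $w$, and
narrow otherwise. The sums of two frequencies from narrow components fill a set
of length at most $2n^2w\le\delta/10$. Remove this set from $X_j$. Remove also
the set in Eq.~(\ref{eq:weak}) for $y=D$ and $t=\delta/(80D)$, whose length is at
most $\delta/10$. The remainder $X'$ has $|X'|\ge\delta/5$. For $E\in X'$,
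\beq
p\ \ge\ h^2\rho\ \ge\ \frac{h_0^2}{4}\,\frac{s|W|}{4\pi}
\ \ge\ \frac{s\,\delta\,\mu(1)}{2560\pi D^2}\ \ge\ 4\tau_1 ,
\label{eq:high}
\eeq
where the last inequality uses $e^L\ge10^5M^2/s$.

In $p(E)=\int dk\,P(k)P(E-k)$, the terms with a factor below $\tau_1$ contribute
at most $2\tau_1$. For $E\in X'$, every other term has at least one frequency in
a wide component. By symmetry, the terms with $k$ in a wide component contribute
at least $\tau_1$. The pairs $(k,k')$ with $k$ in a wide component and
$k+k'\in X'$ thus have probability at least $\tau_1\delta/5$, which exceeds $3b$.
We can therefore choose such a pair with $k$, $k'$ and $(k,k')$ all regular.

The interval $I_{j+1}-k'$ lies in $[k-2\delta,k]$. By Eq.~(\ref{eq:grad}), its
points $k_1$ with $P(k_1)\ge\tau_2$ have length at least $0.9\,\delta$. Among
them, the irregular $k_1$ have length at most $b/\tau_2\le\delta/20$. Those for
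which $(k_1,k')$ is irregular have length at most $\sigma/\tau_2\le\delta/20$,
because $k'$ is regular. For each remaining $k_1$, the energy $k_1+k'$ is
regular, and Eq.~(\ref{eq:mono}) gives
\[
h(k_1+k')\ge(1-\eta)f(k_1)f(k')\ge(1-\eta)\vartheta f(k)f(k')
\ge\vartheta^2h(k+k')\ge\vartheta^{2j+2}h_0 .
\]
Hence $|X_{j+1}|\ge0.8\,\delta$. By induction, $|X_j|\ge0.8\,\delta$ for every
$j\ge1$ with $I_j\subset[-D,1]$.

{\it Growth of the probability.}
Let $y=2^i\le D$ with $i\ge1$. The interval $[-y,-y/2]$ is tiled by intervals
$I_j$ with $j\ge1$, and the corresponding $X_j$ have total length at least
$0.4y$. Remove the set in Eq.~(\ref{eq:weak}) for $t=1/80$. A set of length at
least $0.3y$ remains, on which
\[
h_0^2\rho\ge\frac{s\,\mu(y)}{640\pi y},\qquad p\ge\frac{h_0^2\rho}{4}.
\]
Integrating over this set, with $c_0=10^{-4}$, we find
\beq
\mu(y)-\mu(y/2)\ge c_0s\,\mu(y),\qquad
1\ge\frac{c_0s}{4}\,\mu(y).
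\eeq
The first inequality gives $\mu(2^i)\ge e^{c_0si}\mu(1)$. The second, with
Eq.~(\ref{eq:mu}), then gives $e^{c_0si}\le12M^2/(c_0s)$. For
$i=\lfloor L/\ln2\rfloor\ge L$, this contradicts Eq.~(\ref{eq:L}) when $C_0$ is
large enough. Equation (\ref{eq:prop}) is proved.

\subsection{Dependence on the number of modes}

Let $\nu$ be the least integer with $4^\nu\ge80n^2$. We show that $P$ decays
gradually, with $\tau_2=e^{-5L}$, whenever
\beq
L\ge173\,(\nu+1)\sqrt n .
\label{eq:Ln}
\eeq
The method is the length-area principle \cite{Ahlfors}, used here in the spirit
of Gonchar's condenser bound \cite{Gonchar}.

Continue $P$ to the complex plane as a rational function. Let $\varphi(z)$ equal
$L^{-1}\ln(|P(z)|/\tau_2)$ where $\tau_2\le|P|\le\tau_1$. Let it equal 0 where
$|P|<\tau_2$, and 1 where $|P|>\tau_1$. This function is Lipschitz, compactly
supported and symmetric about the real axis. Since $P$ takes each value at most
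$2n$ times, the change of variables $z\mapsto P(z)$ gives
\[
\int d^2z\,|\nabla\varphi|^2
=\frac1{L^2}\int_{\tau_2<|P|<\tau_1}d^2z\,\Big|\frac{P'}{P}\Big|^2
\le\frac{2n\cdot2\pi L}{L^2}.
\]
By Douglas's formula \cite{Ahlfors}, the double integral below equals $2\pi$
times the Dirichlet integral of the harmonic extension of $\varphi$ from the real
axis to the upper half-plane. That extension minimizes the Dirichlet integral,
so
\beq
\iint dx\,dx'\,\frac{[\varphi(x)-\varphi(x')]^2}{(x-x')^2}\le\frac{4\pi^2n}{L}.
\label{eq:energy}
\eeq

Consider the values $\delta=4^{-(\nu+1)i}\ge e^{-L}$ with integer $i\ge1$, and put
$w=4^{1-\nu}\delta\le\delta/(20n^2)$. There are at least $L/[3(\nu+1)]$ such
values, and the ranges $w\le|x-x'|<16\delta$ are disjoint. For one of them, the
contribution ${\cal E}$ of this range to Eq.~(\ref{eq:energy}) satisfies
\beq
{\cal E}\le\frac{12\pi^2n(\nu+1)}{L^2}<\frac1{250(\nu+1)} .
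\label{eq:small}
\eeq

Suppose that Eq.~(\ref{eq:grad}) fails for this $\delta$ at some $k$. Shift the
origin so that the interval of length $w$ containing $k$ is $[w,2w]$. The set $Z$
in Eq.~(\ref{eq:grad}) then lies in $[-2\delta,2w]$, has $|Z|>\delta/10$, and
carries $\varphi=0$. Let $T_i=[4^iw,2\cdot4^iw]$ for $0\le i\le\nu$, and let
$\varphi_i$ be the mean of $\varphi$ on $T_i$. Thus $\varphi_0=1$ and
$T_\nu=[4\delta,8\delta]$.

The sets $T_i\times T_{i+1}$ and $Z\times T_\nu$ are disjoint and lie in the
chosen range. On $T_i\times T_{i+1}$ we have $|x-x'|\le7\cdot4^iw$, and on
$Z\times T_\nu$ we have $|x-x'|\le10\delta$. Jensen's inequality gives
\[
{\cal E}\ge\frac4{49}\sum_{i=0}^{\nu-1}(\varphi_i-\varphi_{i+1})^2
+\frac{\varphi_\nu^2}{250}\ge\frac1{250(\nu+1)} .
\]
The last step is the Cauchy-Schwarz inequality for $\nu+1$ numbers whose sum is
$\varphi_0=1$. This contradicts Eq.~(\ref{eq:small}), so $P$ decays gradually.

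Take the least $L$ allowed by Eqs.~(\ref{eq:L}) and (\ref{eq:Ln}). Equation
(\ref{eq:prop}) now gives $\eps>e^{-40L}/100$. Since $\nu+1\le C\ln n$, this is
statement (i).

\subsection{Dependence on the Q-values}

Let $s\ge1$ and $L=C\ln(n\cR)$, with $C$ so large that Eq.~(\ref{eq:L}) holds and
$e^L\ge88n\cR$. Put $\delta=1/\lfloor e^L\rfloor$, so that
$11\delta\le1/(4n\cR)$.

On the real axis, (a) and Eq.~(\ref{eq:ref}) give $P\le n\cR/\pi$. The function
$P(z)\prod_j(z-z_j^*)/(z-z_j)$ is analytic and bounded in the upper half-plane,
and obeys the same bound there. For $0\le{\rm Im}\,z\le1/(4n\cR)$ we have
\[
\prod_j\Big|\frac{z-z_j}{z-z_j^*}\Big|\le\Big(\frac{4n+1}{4n-1}\Big)^n<2 .
\]
By symmetry, $P$ is analytic and $|P(z)|\le n\cR\le e^L$ throughout the strip
$|{\rm Im}\,z|\le11\delta$.

We use Cartan's minimum-modulus theorem (Ref.~\cite{Levin}, Chap.~I, Theorem 11)
in the following form. If $F$ is analytic for $|z|\le2er$, with $F(0)=1$ and
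$|F|\le B$, then $|F|\ge B^{-C_1}$ on $[-r,r]$ outside a set of length $r/20$,
where $C_1$ is absolute. Take $F(z)=P(k+z)/P(k)$, $r=2\delta$ and $B=e^{5L}$.
We obtain Eq.~(\ref{eq:grad}) with $\tau_2=\tau_1e^{-5C_1L}$ at every $k$ with
$P(k)\ge\tau_1$. Equation (\ref{eq:prop}) then gives $\eps\ge e^{-CL}$, which is
statement (ii).

\section{Nearly optimum cavity and pulse}\label{sec:7}

We now prove (iii), whose purpose is to show how little the bounds can be
improved. Section \ref{subsec:edge} suggests a spectrum with an abrupt edge.
Power-law thresholds are known to give universal phases in one-particle
scattering \cite{Wang}, and we use such a threshold for the pair. Let
$\chi=\infty$ and
\beq
A_0(k)=\frac{k^{-3/4}e^{-k}}{\Gamma(1/4)}\,\theta(k),
\eeq
where $\theta$ is the step function. Inserting $A_0$ in Eq.~(\ref{eq:W}) gives,
for $E>0$,
\beq
\rho_0(E)=\frac{e^{-E}}{\sqrt{\pi E}},\qquad
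W_0(E)=-\frac{2{\cal D}(\sqrt E)}{\sqrt E}+i\sqrt{\frac\pi E}\,e^{-E}.
\label{eq:W0}
\eeq
Here ${\cal D}(x)=e^{-x^2}\int_0^xdt\,e^{t^2}$ is Dawson's function, and
$0\le{\cal D}(x)\le x$. Thus $W_0^*/W_0\to-1$ at the edge.

Appendix \ref{app:R} constructs a one-sided cavity with $N=4m^2+1$ and
$\cR\le C4^m$ for which
\beq
\big\|\sqrt A-\sqrt{A_0}\big\|_2\le d,\qquad d=C2^{-m/8}.
\label{eq:d}
\eeq
Take $m$ so large that $d\le1$, put $\lambda=d^{-1/3}$, and choose the normalized
pulse
\beq
\psi(k)=(1+\lambda)^{1/8}\sqrt{A_0(k)}\;e^{-\lambda k/2}\,\frac{a(k)^*}{|a(k)|}.
\eeq
Its total-energy density is
$p(E)=\sqrt{(1+\lambda)/(\pi E)}\,e^{-(1+\lambda)E}\theta(E)$. From
Eq.~(\ref{eq:U}),
\beq
\frac{1+{\rm Re}\,\beta}{2}\le\|\Psi^\perp\|^2
+\int dE\,p\,\frac{({\rm Re}\,W)^2}{|W|^2}.
\label{eq:up}
\eeq

To bound the first term, compare $\Psi$ with
$\alpha\,(1+\lambda)^{1/4}e^{-\lambda E/2}\theta(E)$, which has no perpendicular
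part. The two would coincide if $A=A_0$, and Eq.~(\ref{eq:d}) gives
$\|\Psi^\perp\|\le2(1+\lambda)^{1/4}d$.

For the second term, note that $\|\rho-\rho_0\|_1\le2\|A-A_0\|_1\le4d$.
Kolmogorov's weak-type inequality \cite{Garnett} states that the boundary values
of the Cauchy transform of $g$ exceed $t$ in modulus on a set of length at most
$C\|g\|_1/t$. Hence $|W-W_0|\le1/2$ outside a set of length $Cd$, which has
probability at most $C\sqrt{\lambda d}$ under $p$. At the other energies in
$(0,1]$, Eq.~(\ref{eq:W0}) gives $|{\rm Re}\,W|\le5/2$ and
${\rm Im}\,W\ge0.15/\sqrt E$. Therefore $({\rm Re}\,W)^2/|W|^2\le CE$ there, and
the same bound is trivial for $E>1$. The mean of $E$ is $1/[2(1+\lambda)]$, so
\beq
1+{\rm Re}\,\beta\le C\big(\lambda^{1/2}d^2+\sqrt{\lambda d}+\lambda^{-1}\big)
\le Cd^{1/3}.
\eeq
This proves (iii). In this example $n\cR$ is bounded by a power of the inverse
error, so the power-law form of (ii) is also the correct one.

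\section{Lossy cases}\label{sec:8}

Radiative decay of the atom and intrinsic cavity loss are additional columns of
$V$, so (i) and (ii) already include them. In that case one is usually
interested in the overlap $\beta_0$ of the two outputs restricted to the
monitored port, without renormalization.

Let $\pi_1$ and $\pi_2$ be the probabilities that both photons reach that port in
the actual and the linear system. The Cauchy-Schwarz inequality gives
$|\beta_0|\le\sqrt{\pi_1\pi_2}$ and
\beq
|\beta-\beta_0|\le\sqrt{(1-\pi_1)(1-\pi_2)}\le1-\sqrt{\pi_1\pi_2}\le1-|\beta_0| .
\eeq
It follows that $|1+\beta|\le2|1+\beta_0|$. The lower bounds on the error of a
deterministic sign gate thus survive in the presence of loss, up to a factor
of 2. We make no claim about the overlap renormalized to the surviving pairs,
which was evaluated for lossy cavities in Ref.~\cite{KI} and describes a
postselected operation.

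\section{Summary}

We have bounded the two-photon nonlinearity of one atom in an arbitrary static
cavity with $N$ modes, for two photons in a common pulse of arbitrary shape.
By Eq.~(\ref{eq:two}), the largest attainable value is
\[
\sup|\beta-1|=2-\exp\big(-N^{1/2+o(1)}\big).
\]
No choice of cavity and pulse gives exponential convergence in $N$. A small error
also requires nearly complete storage of the pulse, Eq.~(\ref{eq:store}), and
either very many modes or widely different linewidths, Eq.~(\ref{eq:Q}). Close to
the ideal value, pulse shaping therefore cannot replace control of the Q-values.

Two limitations remain. The exponents in Eq.~(\ref{eq:two}) differ by a factor
$\ln N$, and we have not determined which side is sharp. Our constants are also
large, so the bounds describe the scaling and give no useful number for a cavity
with a few modes. Several atoms, time-dependent control, and entangled or unequal
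input pulses lie outside their scope.

\appendix
\section{Propagator}\label{app:S}

The two-photon scattering operator of a single nonlinear site is known for a
general linear environment \cite{Shi,Trivedi}. We rederive it in the form needed
here. In the two-photon sector, ${\cal H}={\cal H}_0+\chi|uu\rangle\langle uu|$,
where ${\cal H}_0$ is the linear Hamiltonian and $|uu\rangle$ is the doubly
occupied atom. In the basis of incoming scattering states of ${\cal H}_0$, the
state $|uu\rangle$ has the wavefunction $\alpha(k,k')$. Its spectral density is
therefore $\rho$, and
\[
\langle uu|(z-{\cal H}_0)^{-1}|uu\rangle=\frac1\chi-W(z).
\]
The Lippmann-Schwinger equation for this rank-one interaction has the solution
$T(z)=|uu\rangle\langle uu|/W(z)$. For $\chi=\infty$ the resulting resolvent
annihilates $|uu\rangle$, and is that of the two-level atom. In the same basis,
$U$ is the scattering operator of ${\cal H}$ relative to ${\cal H}_0$, with kernel
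\beq
U(k,k';q,q')=\delta(k-q)\delta(k'-q')
-2\pi i\,\delta(k+k'-q-q')\,\frac{\alpha(k,k')\alpha(q,q')^\dagger}{W(k+k')} .
\eeq
It leaves $\Psi^\perp$ unchanged and multiplies $\Psi^\parallel$ by
$1-2\pi i\rho/W=W^*/W$, which is Eq.~(\ref{eq:U}).

\section{Small values of $W$}\label{app:W}

Equation (\ref{eq:weak}) follows from a standard harmonic-measure argument
\cite{Garnett}. Put $r=t|W(iy)|$. For ${\rm Im}\,v>0$, let $\pi\omega(v)$ be the
angle subtended at $v$ by the interval $[-r,r]$. The function $\omega$ is
harmonic and lies between 0 and 1. It is at least $1/2$ for $|v|\le r$, and at
most $(2/\pi)\arctan t\le2t/\pi$ for $|v|=r/t$.

The bounded harmonic function $\omega(W(z))$ is the Poisson integral of its
boundary values. The Poisson kernel at $iy$ is at least $1/(2\pi y)$ on $[-y,y]$.
Therefore
\[
\frac1{4\pi y}\,\big|\{E\in[-y,y]:\ |W(E)|\le r\}\big|
\le\omega(W(iy))\le\frac{2t}{\pi}.
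\]
Finally, $|W(iy)|\ge{\rm Im}\,W(iy)\ge(2y)^{-1}\int_{-y}^ydE\,\rho$, and
Eq.~(\ref{eq:weak}) follows.

\section{Construction of the cavity}\label{app:R}

We first approximate $r_0=\sqrt{A_0}$ by a rational function. The poles cluster
geometrically at the singular point, as in Newman's construction \cite{Newman}.
Continue $r_0$ analytically into the sector $|\arg\zeta|\le\pi/4$. For all real
$k\ne0$,
\[
r_0(k)=\frac1{2\pi i}\oint d\zeta\,\frac{r_0(\zeta)}{\zeta-k},
\]
where the contour is the boundary of the sector. As a function of $k$,
$1/(\zeta-k)$ has $L^2$ norm $(\pi/|{\rm Im}\,\zeta|)^{1/2}$. Discarding the parts
of the contour outside $2^{-m}\le|\zeta|\le2^m$ therefore causes an $L^2$ error
of at most $C2^{-m/8}$.

Divide the remaining contour into $4m$ dyadic segments with midpoints $\zeta_j$.
On each segment, keep the first $m$ terms of
\[
\frac1{\zeta-k}=\sum_{l\ge0}\frac{(\zeta_j-\zeta)^l}{(\zeta_j-k)^{l+1}} .
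\]
The ratio of this series is at most $\sqrt2/3<1/2$ in modulus, so the additional
$L^2$ error is at most $C2^{-m}$. The resulting rational function vanishes at
infinity, and it is real by symmetry. Multiply it by $(1+4^{-m}k^2)^{-1}$ and
normalize it in $L^2$. We obtain $r=Y/|q|^2$ with $\|r-r_0\|_2\le C2^{-m/8}$.
Here $q$ is a monic polynomial of degree $2m^2+1$, whose zeros are $-2^mi$ and
the lower midpoints. The polynomial $Y$ is real, and $\deg Y\le n-2$ with
$n=4m^2+2$.

It remains to realize the amplitude $a=Y/q^2$, for which $|a|=|r|$. Write
$q^2=Q_1+iQ_2$ with real polynomials $Q_1$ and $Q_2$. All zeros of $q^2$ lie in
the lower half-plane. By the Hermite-Biehler theorem \cite{Levin}, $Q_1$ has $n$
simple real zeros $\omega_j$, and
\[
\frac{Q_2}{Q_1}=\frac12\sum_j\frac{v_j^2}{k-\omega_j}
\]
with real $v_j\ne0$. Define a real vector $u$ by
$\sqrt{2\pi}\,Y/Q_1=\sum_ju_jv_j/(k-\omega_j)$, and take
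$\Omega={\rm diag}(\omega_j)$ and the single column $V=v$. Then
\[
\det(k-K)=q^2,\qquad (k-K)^{-1}v=\frac{Q_1}{q^2}\,(k-\Omega)^{-1}v ,
\]
so that $u^TG=a$. Equation (\ref{eq:GG}) gives $|u|^2=\|a\|_2^2=1$, and
$\deg Y\le n-2$ gives $u^Tv=0$.

Rotate the basis so that $u$ is the first basis vector. The atom then couples to
the port only through $N=4m^2+1$ cavity modes, and Eq.~(\ref{eq:d}) holds. The
eigenfrequencies are the zeros of $q$, whose imaginary parts have moduli between
$c2^{-m}$ and $2^m$. Hence $\cR\le C4^m$.

\end{document}
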